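# Uniqueness of the Disformal Relation at Every Order in Derivatives

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Bekenstein derived the disformal relation between physical and gravitational geometry by admitting one scalar field and only its first derivatives. Many extensions with higher derivatives have since been proposed. Which of them can serve as the geometry of matter? We let the physical metric be any analytic covariant function of the gravitational metric, any number of scalars, and their derivatives to any finite order, regular in flat space. We require that coupling matter to it add no degrees of freedom, whatever scalar-tensor dynamics is chosen. Degenerate field equations are allowed. We prove that curvature, and all derivatives of the scalars beyond the second, are then excluded. For one scalar the survivors form a single family with three free functions. If the physical metric must remain Lorentzian for all values of the second derivatives, these are excluded too, and for one scalar only the disformal relation is left.

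## I. INTRODUCTION

Clocks, rods and freely falling bodies measure one geometry. It need not be the geometry in which the gravitational action is simplest, and in scalar-tensor theories it usually is not. Bekenstein [1] asked how far the two can differ. He began with a Finsler geometry made of the gravitational metric $g_{\mu\nu}$, a scalar $\psi$ and its gradient. From weak equivalence and causality he argued that the physical geometry is Riemannian, with the *disformal* metric

$$\tilde g_{\mu\nu}=A(\psi,X)\,g_{\mu\nu}+B(\psi,X)\,\psi_{,\mu}\psi_{,\nu},\qquad X\equiv g^{\mu\nu}\psi_{,\mu}\psi_{,\nu}. \tag{1}$$

Two possibilities were set aside at the start. Further scalars were omitted for simplicity, and higher derivatives in order to keep them out of the equations of motion. The second reason has since lost its force, because equations with higher derivatives may be degenerate and need no additional initial data [2,3]. Invertible generalizations of Eq. (1) are now known which contain second derivatives of $\psi$ [4], derivatives of any order [5], and derivatives of the metric [6]. Is Eq. (1), then, only the first member of an infinite series?

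The test is whether matter can be coupled to $\tilde g_{\mu\nu}$ without creating new degrees of freedom. When $\psi$ is used as the time coordinate, large classes pass it [5,7]. For an arbitrary time coordinate the strongest result we know is that of Ikeda, Takahashi and Kobayashi [8]. They built $\tilde g_{\mu\nu}$ from $g_{\mu\nu}$, $\psi_{,\mu}$ and $X_{,\mu}$ and coupled a free scalar to it. They found that the kinetic matrix is degenerate only for a family which we write as

$$\tilde g_{\mu\nu}=Ag_{\mu\nu}+B\psi_{,\mu}\psi_{,\nu}+2B_1\psi_{,(\mu}X_{,\nu)}+B_2X_{,\mu}X_{,\nu},\qquad (A+XB)B_2=XB_1^2, \tag{2}$$

with coefficients depending on $\psi$ and $X$. They left open what happens when other higher derivatives, even $\Box\psi$, are admitted.

We treat all finite orders, curvature included, and any number of scalars. Call a physical metric *admissible* if it adds no degrees of freedom to any scalar-tensor theory with scalar matter; Sec. II gives the precise definition and our regularity assumptions. We shall prove three statements.

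**(i)** An admissible metric contains no curvature and no derivatives of the scalars beyond the second.

**(ii)** If it is defined and Lorentzian for all values of the second and higher derivatives, it contains only first derivatives of the scalars. For one scalar it is then given by Eq. (1).

**(iii)** For one scalar, an admissible metric has the form (2) near any configuration with $X\neq0$. Conversely, every metric of that form is admissible, as is every metric containing only first derivatives of the scalars.

The main difficulty is that higher derivatives can hide in a field-dependent displacement of matter, as they do in the Galileon duality [9]. In Sec. III we show that they can hide nowhere else. In Sec. IV an identity along particle trajectories limits the order of the displacement, much as Bäcklund's theorem limits the order of contact transformations. Sec. V disposes of the second derivatives.

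## II. ADMISSIBLE GEOMETRIES

### A. The Physical Metric

The step from Finsler to Riemann geometry does not depend on how the geometry is made from the fields. We recall the argument of Lämmerzahl and Hehl [10], applying it to a mass shell instead of a light cone. Let a neutral massive field obey a linear hyperbolic equation. In the eikonal limit its frequencies are the roots, all real, of an even polynomial in the wave covector, of degree $2n$ and monic in the frequency $\omega$. Weak equivalence puts every polarization on the one mass shell of the Finsler geometry, so the polynomial is $(\omega-\omega_+)^n(\omega-\omega_-)^n$. Its second and third coefficients show that $\omega_++\omega_-$ and $\omega_+\omega_-$ are polynomials of degree at most one and two in the wave vector. The shell is therefore a centered quadric, and the line element is Riemannian.

We thus consider a metric $\tilde g$ of signature $(-+++)$ which is a function of the *jet* of $u=(g,\psi^1,\dots,\psi^m)$, that is, of these fields and their derivatives up to some finite order. We assume that it transforms as a tensor and has no explicit dependence on the coordinates. We take it to be analytic on a connected open set $\mathcal O$ of jets, invariant under orientation-preserving changes of coordinates.

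We also assume that $\mathcal O$ contains a *flat configuration*,

$$g_{\mu\nu}=\text{const.},\qquad \psi^i=a^i+b^i\,l_\mu x^\mu, \tag{3}$$

with $l$ not null; the $b^i$ may vanish. This corresponds to the weak-field regularity of Ref. [1]. It rules out such metrics as $\eta_{AB}\,dI^AdI^B$, made of four scalar invariants $I^A$, on which matter feels no gravity at all.

### B. Counting Degrees of Freedom

Linearizing the field equations about an analytic solution gives a self-adjoint matrix $H$ of differential operators. Operators with meromorphic coefficients have a skew field of fractions, in which order and principal symbol keep their usual properties. We form symbols by $\partial_\mu\to k_\mu$, and write $O(d)$ for a matrix whose entries have order at most $d$.

Gaussian elimination makes a square matrix triangular. The sum of the orders of the pivots is its *degree*, the order of its Dieudonné determinant [11]; a singular matrix has degree $-\infty$. We need two standard properties. The degree is additive over products, and over the diagonal blocks of a block triangular matrix. And an $n\times n$ matrix which is $O(2)$ has degree at most $2n$, with equality exactly when its second-order symbol is invertible. Its inverse is then $O(-2)$ and has the inverse symbol.

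For constant coefficients $\deg H$ is the degree of the dispersion relation. In general it counts the Cauchy data, with all constraints taken into account [11]; see Ref. [12] for a related count in gauge theories. To remove the coordinate freedom we delete the rows and columns belonging to $\delta g_{0\mu}$. If $H_s$ is what remains, we define the number $\mathcal N$ of degrees of freedom by

$$2\mathcal N=\deg H_s-8. \tag{4}$$

The 8 stands for four constraints and four residual changes of coordinates. Einstein's theory has $\deg H_s=12$ and $\mathcal N=2$. Instantaneous modes [13] are counted along with all others.

Since the framework of Ref. [1] leaves the dynamics of $\psi$ open, we consider all analytic covariant actions

$$S=\int\!\sqrt{-g}\,\big[F(\psi)R+P(g,\psi,\partial\psi,\varphi,\partial\varphi)\big]d^4x+S_m,\qquad S_m=\int\! L_m(\tilde g,\chi,\partial\chi)\,d^4x. \tag{5}$$

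The $\chi$ are matter scalars. The $\varphi$ are hidden scalars which couple directly to $g$ and $\psi$. With their help every configuration $u$ solves some theory, so that our requirement reaches all configurations, as degeneracy conditions customarily do.

We call $\tilde g$ *admissible* if, for every action (5) and every analytic local solution with jets in $\mathcal O$, $\mathcal N$ is at most two plus the total number of scalars. If $H_s$ is $n\times n$, this means

$$\deg H_s\le 2n. \tag{6}$$

### C. Two Properties of the Degree

Let $\mathcal A$ be a square matrix over the skew field, and $\epsilon$ a real constant. Then:

(a) $\deg(1+\epsilon\mathcal A)\ge0$ for all but finitely many $\epsilon$.

(b) If $\deg(1+\epsilon\mathcal A)\le0$ for infinitely many $\epsilon$, and $\mathcal A$ has order $d>0$, then its symbol of order $d$ is nilpotent.

To prove these, take a column $e$ and form $e,\mathcal Ae,\dots$ until a relation $\mathcal A^je=\sum_{i<j}\mathcal A^ie\,a_i$ appears. Pass to the quotient by their span and repeat. This shows that $\mathcal A$ is similar to a block triangular matrix with companion blocks on the diagonal.

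For real $s$, elimination shows that such a block contributes to $\deg(s-\mathcal A)$ the order of $s^j-\sum_i a_is^i$. Except for finitely many $s$ the leading symbols do not cancel, and this order is the largest of zero and the orders of the $a_i$. Putting $s=-1/\epsilon$ gives (a).

Under the hypothesis of (b), every $a_i$ has order at most zero. The diagonal blocks are then $O(0)$, so the powers of $\mathcal A$ have bounded order. If the symbol were not nilpotent, $\mathcal A^j$ would have order $jd$. This proves (b).

Property (a) has a useful consequence. Suppose that an action $S_1$ violates Eq. (6) on some solution, and that $S_2$ has the same fields and admits the same solution. Since $H_s$ is linear in the action, $S_1+s(S_2-S_1)$ violates Eq. (6) for all but finitely many $s$. There are therefore violations arbitrarily close to $S_2$, however healthy that theory may be. So we lose nothing by testing $\tilde g$ with artificial actions chosen for ease of calculation.

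## III. THE RESPONSE OF MATTER

### A. Displacements

Let $v=(h_{\mu\nu},\pi^i)$ be a variation of $u$. Write $\delta\tilde g=Dv$, and $Ky=\mathcal L_y\tilde g$ for a vector field $y$. Covariance means that

$$D(\mathcal L_\zeta u)=K\zeta \tag{7}$$

for every vector field $\zeta$.

Let $W$ be any differential operator which turns $v$ into a vector field $y=Wv$, and put $C=D-KW$. We may evaluate $S_m$ after pulling back $\tilde g[u+tv]$ and $\chi+t\,\delta\chi$ along the flow of $-ty$. To second order in $t$ the metric becomes

$$\tilde g+t\,Cv+\tfrac12t^2\big(\delta^2\tilde g-\mathcal L_y^2\tilde g-2\mathcal L_yCv\big).$$

The first variation of $\chi$ becomes $\delta\chi'=\delta\chi-y\cdot\partial\chi$. This substitution is triangular and does not change the degree.

When the matter equations hold, the second-order change of $\chi$ drops out, and the density $\tau^{\mu\nu}=\delta S_m/\delta\tilde g_{\mu\nu}$ is conserved. Moreover, $\mathcal L_y^2\tilde g$ equals $K(\tilde\nabla_yy)+2\tilde g_{\rho\sigma}\tilde\nabla_\mu y^\rho\tilde\nabla_\nu y^\sigma$ plus a curvature term algebraic in $y$. Denoting that term by dots, we obtain

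$$\delta^2S_m=S_m''(Cv,\delta\chi')+\mathcal Q(v), \tag{8}$$

$$\mathcal Q(v)=\int\tau^{\mu\nu}\Big[\delta^2\tilde g_{\mu\nu}-2\tilde g_{\rho\sigma}\tilde\nabla_\mu y^\rho\,\tilde\nabla_\nu y^\sigma-2(\mathcal L_yCv)_{\mu\nu}+\cdots\Big]d^4x. \tag{9}$$

Here $S_m''$ is the second variation with $\tilde g$ and $\chi$ treated as independent. If $C=O(1)$, it contributes only $O(2)$ to $H$.

### B. Test Theories

Fix an analytic configuration $u$. Take four $\varphi$'s and four $\chi$'s, each set equal to the coordinates in the background. As in relativistic elasticity [14], either set can be used as a coordinate system. Let $\Delta_{AB}$ be the components of $\tilde g$ in the $\chi$ system, minus their background values at the same $\chi$. Define $\Delta'_{AB}$ likewise from $g$ and $\varphi$. With $|\ |^2$ the sum of squared components, take

$$S=S_0[e^{\kappa\psi^1}g,\psi]+\int\!\Big[J(\varphi)\cdot u+\tfrac c2|\Delta'|^2\Big]d^4\varphi+\epsilon\!\int\!\Big[\tau^{AB}(\chi)\Delta_{AB}+\tfrac12|\Delta|^2\Big]d^4\chi, \tag{10}$$

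where $S_0[g,\psi]=\frac12\int\sqrt{-g}\,[R-\sum_i(\partial\psi^i)^2]\,d^4x$, and the components of $u$ in $J\cdot u$ refer to the $\varphi$ system. This action is of the form (5). We shall need only $\kappa=0,\pm1$.

The $\chi$ equations hold if $\tau$ is conserved. We choose $J=J_0+\epsilon J_1$ so that the equations for $g$ and $\psi$ hold. Those for $\varphi$ then follow from covariance.

Let $E$ be the part of $H_s$ independent of $\epsilon$. It acts on the spatial components of $h$, on $\pi$ and on $\delta\varphi$. Its second-order symbol does not mix $\delta\varphi$ with the rest, and the $\delta\varphi$ block is invertible for large $c$.

The other block is that of Einstein's theory with free scalars, with $h$ replaced by $h+\kappa\pi^1g$. It is invertible when $k_0$ and $k^2$ are nonzero, and its inverse is the usual propagator. On a functional $\ell(v)=\ell^{\mu\nu}h_{\mu\nu}+\ell_i\pi^i$ which is *transverse*, $\ell^{\mu\nu}k_\nu=0$, the propagator is a nonzero multiple of

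$$G_\kappa(\ell)=4\ell^{\mu\nu}\ell_{\mu\nu}-2t^2+(\ell_1-\kappa t)^2+\sum_{i>1}\ell_i^2,\qquad t\equiv\ell^\mu{}_\mu . \tag{11}$$

For small $\tau$ the $\delta\chi$ block of $H_s$ also has an invertible second-order symbol. Eliminating it leaves $E+\epsilon\Sigma$, with $\Sigma$ independent of $\epsilon$. Eq. (6) now says that $\deg(1+\epsilon E^{-1}\Sigma)\le0$. By property (b), with subscripts denoting symbols of the given order,

$$E_2^{-1}\Sigma_d\ \text{ is nilpotent whenever }\Sigma=O(d),\ d\ge3. \tag{12}$$

### C. Higher Derivatives Must Be Displacements

Take $\tau=0$. The second variation of $S_m$ is then $\epsilon\int|Dv-K\delta\chi|^2d^4x$, and elimination of $\delta\chi$ gives

$$\Sigma=L^\dagger L,\qquad L=D-K(K^\dagger K)^{-1}K^\dagger D .$$

Suppose that $L$ has order two or more. By Eq. (7), $L$ annihilates $\mathcal L_\zeta u$, so the rows $\ell_{(j)}$ of its principal symbol are transverse. A nilpotent matrix is traceless, so Eq. (12) gives $\sum_jG_\kappa(\ell_{(j)})=0$.

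Now $L$ does not depend on $\kappa$, and

$$\tfrac12(G_1+G_{-1})=4\ell^{\mu\nu}\ell_{\mu\nu}-t^2+\sum_i\ell_i^2 .$$

For timelike $k$ a transverse $\ell^{\mu\nu}$ is purely spatial in the rest frame of $k$, so $t^2\le3\ell^{\mu\nu}\ell_{\mu\nu}$ and this form is positive definite. All the rows must vanish, which is absurd. Thus on every background

$$D=K\hat W+O(1),\qquad \hat W=(K^\dagger K)^{-1}K^\dagger D. \tag{13}$$

We next replace $\hat W$ by a local operator. Call a tensor $s_{\mu\nu}(k)$, polynomial in $k$, *pure gauge* if $s_{\mu\nu}V^\mu V^\nu=0$ whenever $k\cdot V=0$. It then equals $2k_{(\mu}w_{\nu)}$, where $w_\mu=s_{\mu\mu}/2k_\mu$ (no sum). This $w$ is a polynomial, because $s_{\mu\mu}$ vanishes with $k_\mu$. A pure gauge symbol can therefore be cancelled by subtracting $K$ times a differential operator.

Start from $W=0$. If $D-KW$ has order two or more, Eq. (13) and the injectivity of the symbol of $K$ show that its principal symbol is pure gauge. We can then modify $W$ so as to lower the order. After finitely many steps,

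$$D=KW+C,\qquad C=O(1), \tag{14}$$

where $W$ and $C$ are differential operators whose coefficients are analytic functions of the jet of $u$ alone.

## IV. THE ORDER OF THE PHYSICAL METRIC

### A. An Identity along Trajectories

Eq. (14) holds for every $u$, so we may vary it. Let $v_1$ and $v_2$ be fixed variations, and let $\delta_1$ and $\delta_2$ be the derivatives along them. Then

$$\delta_1(Dv_2)=K(\delta_1W)v_2+\mathcal L_{Wv_2}(KWv_1+Cv_1)+(\delta_1C)v_2 .$$

This is symmetric in 1 and 2. Since a commutator of Lie derivatives is a Lie derivative, we find

$$\mathcal L_{Wv_1}Cv_2-\mathcal L_{Wv_2}Cv_1-(\delta_1C)v_2+(\delta_2C)v_1=Kz, \tag{15}$$

with $z$ a local bilinear expression in $v_1$ and $v_2$.

Take an affinely parametrized geodesic of $\tilde g$ with tangent $V\neq0$, and write $[s]=s_{\mu\nu}V^\mu V^\nu$. Along it $[Kz]$ is the derivative of $2\tilde g(z,V)$. If $v_1$ has small compact support, the bracket of the left side of Eq. (15) therefore integrates to zero.

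Let $a$ and $b$ be functions vanishing on the geodesic. Their gradients $k$ and $l$ at a chosen event can be any covectors annihilating $V$. Choose

$$v_1=f\,a^pe_1/p!,\qquad v_2=b^qe_2/q!,$$

with constant polarizations $e_1,e_2$ and a bump function $f$. Suppose that, for all jets, $C$ has order less than $p$ on the polarization $e_1$ and less than $q$ on $e_2$, and that $W$ has order at most $p$ on $e_1$.

On the curve, $Cv_1$, $Cv_2$ and the last two terms on the left of Eq. (15) then vanish. The Lie derivatives reduce to directional derivatives. As $f$ is arbitrary, we obtain at the chosen event

$$\big(l\cdot W_p(k)e_1\big)\,[C_{q-1}(l)e_2]=\big(k\cdot Wv_2\big)\,[C_{p-1}(k)e_1]. \tag{16}$$

Here $W_p$ and $C_p$ are the symbols of the terms of order $p$. If $W$ has order at most $q$ on $e_2$, then $Wv_2=W_q(l)e_2$ on the curve.

Three elementary facts will be used repeatedly. First, the jets, the vectors $V\ne0$ and the covectors annihilating $V$ form a connected manifold, so a product of analytic functions vanishes on it only if one factor does. Second, any three covectors annihilate a common $V$. Third, write $k\odot\zeta$ for $k_{(\mu}\zeta_{\nu)}$. A bilinear function $\theta(k,h)$ with $\theta(k,k\odot\zeta)=0$ for all $k$ and $\zeta$ is zero, because $\theta(k,\alpha\odot\zeta)$ is antisymmetric in its first two covectors and symmetric in its last two.

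### B. Displacements of Order Two or More

Let $r$ be the order of $W$, and suppose that $r\ge2$. We first show that $C_1(k)h$ is pure gauge for every metric polarization $h$.

If $r\ge3$, put $p=r$ and $q=2$ in Eq. (16). The right side vanishes, while $l\cdot W_r(k)e_1$ is not identically zero. Hence all of $C_1$ is pure gauge.

Now let $r=2$, and suppose that $C_1$ is not entirely pure gauge. Eqs. (7) and (14) give $C\mathcal L_\zeta u=K(\zeta-W\mathcal L_\zeta u)$, so $[C_1(k)(k\odot\zeta)]=0$ when $k\cdot V=0$. The third fact, applied to the covectors annihilating $V$, gives $[C_1(k)(\alpha\otimes\alpha)]=0$ whenever $k$ and $\alpha$ annihilate $V$.

Put $p=q=2$ and $e_1=\alpha\otimes\alpha$ in Eq. (16). The right side vanishes and $[C_1(l)e_2]$ is not identically zero, so $l\cdot W_2(k)(\alpha\otimes\alpha)=0$. By the second fact $k$, $l$ and $\alpha$ are unrestricted, and $W_2$ vanishes on metric polarizations. Next put $e_2=h$ with $e_1$ arbitrary. The right side contains $W_2(l)h=0$, and we conclude that $[C_1(l)h]=0$, as claimed.

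Move $C_1h$ into $W$, and all of $C_1$ if it is entirely pure gauge. This changes $W$ only at order zero, and leaves $C$ of order zero on $h$. Either $C_{r-1}=0$, or $r=2$ and $W$ has order at most one on $h$.

Put $p=r$, $q=1$ and $e_2=h$ in Eq. (16). In the first case the right side vanishes for all $h$. In the second it vanishes when $W_1(l)h=0$, which imposes at most four linear conditions. For a generic jet and generic $l$, the factor $l\cdot W_r(k)e_1$ is not identically zero in $k$ and $e_1$. So for all those $h$ we have $[C_0h]=0$ whenever $l\cdot V=0$. If $l^\perp$ denotes the space of such $V$, we have shown that

$$h\mapsto C_0h\,\big|_{l^\perp}\quad\text{has rank at most four.} \tag{17}$$

By continuity this holds for every jet and every $l\ne0$.

But consider the flat configuration (3), with a constant $h$. By symmetry $\tilde g=Ag+B\,l\otimes l$ there, with $A\neq0$, and the same form holds for nearby constant metrics. On $l^\perp$, therefore, $Dh$ equals $Ah$ plus a multiple of $g$. The vector $Wh$ depends on position only through $l\cdot x$, so $KWh$ is a multiple of $g$ on $l^\perp$. Hence $C_0h$ equals $Ah$ there up to a multiple of $g$, and the map (17) has rank at least five. This contradiction shows that $r\le1$.

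### C. Displacements of Order One

With $r\le1$ we have $D=O(2)$, so $\tilde g$ depends locally on no derivatives beyond the second. The second-order symbol of $D$ is the symbol of $K$ times $W_1(k)$. The terms of third order in Eq. (7) give $W_1(k)(k\odot\zeta)=0$, and the third fact gives $W_1(k)h=0$ for all $h$.

Thus $\tilde g$ contains no second derivatives of $g$. In coordinates where the Christoffel symbols vanish at the event, we see that

$$\tilde g=\tilde g(g,\psi^i,\partial\psi^i,\Pi^i),\qquad \Pi^i_{\mu\nu}\equiv\nabla_\mu\nabla_\nu\psi^i . \tag{18}$$

This proves statement (i).

## V. THE SECOND DERIVATIVES

Select one of the scalars and suppress its label. Let $\delta_k$ be the derivative along $\Pi\to\Pi+s\,k\otimes k$. By Eq. (14) there is a tensor $\Lambda^{\mu\nu}$ such that, in matrix notation,

$$\delta_k\tilde g=2\,(Yk)\odot k,\qquad Y\equiv\tilde g\Lambda. \tag{19}$$

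From now on we take $Wv$ to be the sum of $\Lambda^{\mu\nu}\pi_{,\nu}$ over the scalars. Eq. (14) remains true.

Since $\delta_k$ and $\delta_l$ commute, $(\delta_kY\,l)\odot l=(\delta_lY\,k)\odot k$. So $\delta_kY\,l$ is parallel to $k$, with a coefficient which is bilinear and symmetric in $k$ and $l$. That is,

$$\delta_kY=k\otimes Mk \tag{20}$$

for a symmetric tensor $M^{\mu\nu}$. Commuting once more gives $k\otimes(\delta_lM)k=l\otimes(\delta_kM)l$, and both sides must vanish. Hence $M$ is independent of $\Pi$, and

$$Y=Y_0+\Pi M,\qquad \tilde g=\tilde g_0+Y_0\Pi+\Pi Y_0^T+\Pi M\Pi, \tag{21}$$

with $\tilde g_0$ and $Y_0$ also independent of $\Pi$.

We now use the test theory with $\kappa=0$. For $\tau$ we take dust flowing along a congruence of geodesics of $\tilde g$, so that $\tau^{\mu\nu}\propto V^\mu V^\nu$ at a chosen event, with $V$ arbitrary. By Eq. (8), $\Sigma=\mathcal Q+O(2)$. Eq. (9) shows that $\mathcal Q$ has order at most four in its $\pi\pi$ entries, three in its $h\pi$ entries, and two in its $hh$ entries.

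### A. Terms of Fourth Order

The fourth-order symbol of $\mathcal Q$ is a real symmetric matrix acting on the $\pi^i$. On these the propagator is a multiple of the identity, so Eq. (12) requires the matrix to vanish.

Its diagonal entry comes from $\delta_k^2\tilde g=2(kMk)\,k\otimes k$ and from the second term of Eq. (9). It is proportional to $(k\cdot V)^2\,k(M-\Lambda^T\tilde g\Lambda)k$. Therefore

$$M=\Lambda^T\tilde g\Lambda=Y^T\tilde g^{-1}Y. \tag{22}$$

Differentiating $\Lambda=\tilde g^{-1}Y$ with Eqs. (19), (20) and (22) gives

$$\delta_k\Lambda=-(\Lambda k)\otimes(\Lambda^Tk). \tag{23}$$

It follows that $\Lambda$ cannot be antisymmetric for all jets unless it vanishes. For if it is antisymmetric, then $\delta_k\Lambda=(\Lambda k)\otimes(\Lambda k)$ is both symmetric and antisymmetric.

Along the line $\Pi+s\,k\otimes k$, Eq. (23) says that $w=k\Lambda k$ obeys

$$dw/ds=-w^2. \tag{24}$$

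Every nonzero solution diverges at a finite $s$. So if $\tilde g$ is defined and Lorentzian for all values of the second and higher derivatives, then $k\Lambda k=0$ for all $k$, and $\Lambda=0$.

This applies to each scalar in turn, and $\tilde g$ depends only on $g$, $\psi^i$ and $\partial\psi^i$. For one scalar, invariance under the Lorentz transformations which fix $\psi_{,\mu}$ leaves Eq. (1). This proves statement (ii). With several scalars the survivors include the multi-disformal metrics of Ref. [15].

### B. Terms of Third Order

Now let there be one scalar, with $X\neq0$ and no assumption on the range of $\Pi$. If $\Lambda\equiv0$ we have Eq. (1), so assume that $k\Lambda k$ is not identically zero.

A real self-adjoint scalar operator has even order. By Eq. (22), then, the $\pi\pi$ entry of $\mathcal Q$ is $O(2)$. The third-order symbol has only $h\pi$ entries, given by some functional $\ell(h)$. The $\pi\pi$ entry of $(E_2^{-1}\mathcal Q_3)^2$ is a nonzero multiple of the propagator evaluated on $\ell$, and this square is block diagonal. By Eq. (12) that entry must vanish.

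We compute $\ell$ for $k\cdot V=0$. The first derivatives of $h$ enter $\tilde g$ through $\delta\Pi=\nabla\nabla\pi-\gamma$, where $\gamma_{\mu\nu}=\psi_{,\rho}\,\delta\Gamma^\rho_{\mu\nu}$. The third-order $h\pi$ term in $[\delta^2\tilde g]$ comes from $2\,\delta\Pi\,M\,\delta\Pi$ and contains the factor $k\cdot V$. So do the terms of $[\mathcal L_yCh]$ in which $y$ is differentiated.

What remains of Eq. (9) is

$$-2\,y\cdot\partial[Ch]=4\,y\cdot\partial\gamma(V,U),\qquad U\equiv Y^TV,$$

up to terms of lower order. With $\nabla\psi$ the gradient vector defined by $g$, the symbol of $\gamma(V,U)$ is $\frac12h(V,Z)$, where

$$Z=(k\cdot U)\nabla\psi-(k\cdot\nabla\psi)\,U. \tag{25}$$

Hence $\ell\propto(k\Lambda k)\,V\odot Z$, which is transverse. Eq. (11) gives $G_0(V\odot Z)=2\,g(V,V)\,g(Z,Z)$. We conclude that $g(Z,Z)=0$ whenever $k\cdot V=0$.

Let $V$ be neither null nor parallel to $\nabla\psi$. Choosing $k$ to annihilate $\nabla\psi$ as well as $V$ gives $(k\cdot U)^2X=0$. So $U=\lambda V+\lambda'\nabla\psi$ for some numbers $\lambda,\lambda'$. For general $k$ annihilating $V$ we then have $Z=-\lambda(k\cdot\nabla\psi)V$, which forces $\lambda=0$. Thus $Y^TV$ is always parallel to $\nabla\psi$.

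Equivalently, $Y\alpha=0$ for every covector $\alpha$ annihilating $\nabla\psi$. Since $\Pi$ ranges over an open set, Eq. (21) gives $Y_0\alpha=0$ and $M\alpha=0$. The tensors $\tilde g_0$, $Y_0$ and $M$ are made from $g$ and $\psi_{,\mu}$ alone, so

$$\tilde g_0=Ag+B\,d\psi\otimes d\psi,\qquad Y_0=2B_1\,d\psi\otimes\nabla\psi,\qquad M=4B_2\,\nabla\psi\otimes\nabla\psi,$$

with coefficients depending on $\psi$ and $X$. As $dX=2\Pi\nabla\psi$, this is the metric of Eq. (2). It remains to find the constraint.

Put $\sigma=B_1d\psi+B_2dX$, so that $Y=2\sigma\otimes\nabla\psi$. Eq. (22) then reads $B_2=\tilde g^{\mu\nu}\sigma_\mu\sigma_\nu$. Border the matrix $\tilde g$ with the row and column $(\sigma,B_2)$, and subtract $X_{,\mu}$ times the border from the other rows and columns. This removes $dX$ without changing the determinant, and gives

$$\big(B_2-\tilde g^{\mu\nu}\sigma_\mu\sigma_\nu\big)\det\tilde g=A^3\big[(A+XB)B_2-XB_1^2\big]\det g. \tag{26}$$

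Since $\tilde g$ is nondegenerate, $A\ne0$. Eq. (22) is therefore equivalent to the constraint in Eq. (2). This proves the first half of statement (iii).

### C. The Converse

For the metric (2) choose instead $y^\mu=\tilde g^{\mu\nu}\sigma_\nu\,\delta X$. Call $h$, $\pi$ and $\partial\pi$ the basic variations; $\delta X$ is algebraic in them. Both $Dv$ and $Ky$ equal $2\sigma_{(\mu}\delta X_{,\nu)}$ plus terms algebraic in the basic variations. So $Cv$ is algebraic in them, and $C=O(1)$.

The only terms of Eq. (9) with two derivatives acting on basic variations are

$$2\big(B_2-\tilde g^{\rho\lambda}\sigma_\rho\sigma_\lambda\big)\,\tau^{\mu\nu}\,\delta X_{,\mu}\,\delta X_{,\nu},$$

and they vanish by Eq. (26). Thus $\mathcal Q$ has order at most one in $hh$, two in $h\pi$, and three in $\pi\pi$. The last order is in fact at most two, by self-adjointness.

By Eq. (8), the whole of $H_s$ is $O(2)$ in the variables $(v,\delta\varphi,\delta\chi')$, and Eq. (6) holds. For a metric containing only first derivatives of the scalars, the same follows with $W=0$. This completes the proof of statement (iii).

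The argument needs only that the gravitational sector have second-order field equations, so it covers every Horndeski theory [16]. It also shows that the degeneracy of the kinetic matrix found in Ref. [8] is accompanied by all the further constraints needed to remove the extra mode, for any number of matter scalars.

## VI. CONCLUSIONS AND QUESTIONS

The restriction to first derivatives in Ref. [1] has turned out to be a consequence of two physical requirements. One is that matter should create no new degrees of freedom. The other, already imposed in Ref. [1], is that the physical metric should keep its signature. Given these and the regularity assumed in Sec. II, Eq. (1) is the only relation between the two geometries at any finite order in derivatives. Bekenstein's further conditions on $A$ and $B$, from causality and invertibility, then apply unchanged.

If the signature is demanded only for a limited range of second derivatives, exactly one further function is allowed. Solving the constraint in Eq. (2) gives

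$$d\tilde s^2=A\Big(ds^2-\frac{d\psi^2}{X}\Big)+\frac{(a_1\,d\psi+a_2\,dX)^2}{X}, \tag{27}$$

with $A$, $a_1$ and $a_2$ functions of $\psi$ and $X$. The three directions orthogonal to the gradient of $\psi$ are still rescaled alike, but the fourth leg of the physical frame may tilt toward $dX$. Unless $a_2=0$, this metric degenerates where $a_1X+a_2\nabla\psi\cdot\partial X=0$. That is the divergence predicted by Eq. (24).

Whether fermions exclude $a_2$ has been answered in opposite ways [8,17]. Our exclusions use only scalar matter and do not depend on the answer. Our converse, on the other hand, is proved only for scalar matter. The count also says nothing about the stability of the modes it allows, and it does not forbid effective theories whose extra modes lie above a cutoff.

Admissibility refers to all the actions (5), and some such generality is unavoidable. Take the single gravitational Lagrangian $\psi R$, with $\tilde g=\Omega(R)g$. The matter Lagrangian differs from its value at $R=0$ by a multiple of $R$, which an invertible shift of $\psi$ absorbs. This specially tuned theory has no extra mode.

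The nonminimal couplings $\kappa=\pm1$ entered our proof only in Sec. III C. They are unnecessary if the form (18) is assumed at the outset, for then the second-order symbol of $L$ acts only on the $\pi^i$, where $G_0$ is positive. The flat configuration is not needed in that case either. So for arbitrary dependence on $\nabla_\mu\nabla_\nu\psi$, which includes the case left open in Ref. [8], the classification already follows from theories with the Einstein–Hilbert action.

Does the Einstein–Hilbert action suffice at every order? The obstacle is that $G_0$ has null directions, such as the one supplied by the Einstein tensor contracted twice with $\nabla\psi$. And what replaces Eq. (27) when there are several scalars? Eqs. (18) and (22) hold in that case, but we have not solved the conditions of third order.
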